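\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,float,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{M}_{m\times n}(\R)}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Divergent}{\mathrm{Divergent}}
\newcommand{\Fast}{\mathrm{Fast}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
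\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Weighted singular matrices on fractals: a short proof]
{A short proof of the packing dimension bounds for weighted singular matrices on fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aggarwal and Ghosh bounded the packing dimension of the weighted singular and weighted $\omega$-singular matrices in a product of self-similar sets. We give a short, self-contained proof of their theorem. One elementary lemma, which treats the columns of the matrix one at a time, supplies all the expansion estimates, and one exponential moment replaces the analysis of cusp excursions. The proof gives explicit constants for matrices of every size, and it applies to any product of Ahlfors regular subsets of the line.
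\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A matrix is singular when the constant in Dirichlet's theorem can be taken as small as one likes at all large scales. We study the weighted form of this notion. Let $m,n\in\N$ and $d=m+n$, and choose weights
\[
a_1\ge\dots\ge a_m>0,\qquad b_1\ge\dots\ge b_n>0,\qquad \sum_i a_i=\sum_j b_j=1 .
\]
They determine the quasi-norms $\|x\|_a=\max_i|x_i|^{1/a_i}$ on $\R^m$ and $\|y\|_b=\max_j|y_j|^{1/b_j}$ on $\R^n$. Given $\theta\in\Mat$, consider the system
\begin{equation}\label{eq:system}
\|\bfp+\theta\bfq\|_a\le \frac{\e}{T},\qquad \|\bfq\|_b\le T,\qquad (\bfp,\bfq)\in\Z^m\times(\Z^n\setminus\{0\}).
\end{equation}

\begin{defn}
The set $\Sing(a,b)$ of \textbf{$(a,b)$-singular} matrices consists of those $\theta$ such that, for each $\e>0$, the system \eqref{eq:system} is solvable for all large $T$.
\end{defn}

\begin{defn}
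Let $\omega>0$. The set $\Sing(a,b,\omega)$ of \textbf{$(a,b,\omega)$-singular} matrices consists of those $\theta$ whose uniform exponent is at least $\omega$. This means that, for each $0<\omega'<\omega$, the system \eqref{eq:system} with $\e=T^{-\omega'}$ is solvable for all large $T$.
\end{defn}

For equal weights, the Hausdorff dimension of the singular vectors was found by Cheung \cite{Cheung} in the plane and by Cheung and Chevallier \cite{CC} in general. Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM} proved the upper bound $mn-mn/(m+n)$ for matrices, using the height functions of Eskin, Margulis and Mozes \cite{EMM}. Das, Fishman, Simmons and Urba\'nski \cite{DFSU} showed that it is attained when $(m,n)\ne(1,1)$.

On fractals, the problem was raised by Bugeaud, Cheung and Chevallier \cite[Problem~6]{BCC} for the square of the middle third Cantor set. Khalil \cite{Khalil} adapted the method of \cite{KKLM} to singular vectors in self-similar sets. For recent lower bounds, see Kim and Park \cite{KP2}.

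For weighted vectors, with $m\ge 2$ and $n=1$, the Hausdorff dimension of $\Sing(a,1)$ is now known to be $m-1/(1+a_1)$, by work of Liao, Shi, Solan and Tamam \cite{LSST}, Kim and Park \cite{KP1}, and Yang and Zhu \cite{YZ}. Mirzadeh \cite{Mirzadeh} has shown that the packing dimension is the same. His upper bound comes from a short count of rational approximations, carried out for vectors and Lebesgue measure. Weights, matrices and fractals were treated together by Aggarwal and Ghosh \cite{AG}, and we know of no other proof of their result in that generality. The purpose of this paper is to give a short one. We prove their main theorem \cite[Theorem~1.3]{AG} in the following stronger form.

A compact set $F\subset\R$ is \emph{Ahlfors regular of dimension} $s>0$ if it is the support of a probability measure which gives mass comparable to $\delta^s$ to $[z-\delta,z+\delta]$, uniformly in $z\in F$ and $0<\delta\le1$.

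\begin{thm}\label{thm:main}
For $1\le i\le m$ and $1\le j\le n$, let $\Kcal_{ij}\subset\R$ be Ahlfors regular of dimension $s_{ij}>0$. For example, $\Kcal_{ij}$ may be any self-similar set of positive dimension with the open set condition. Put
\[
\Kcal=\{\theta\in\Mat:\theta_{ij}\in\Kcal_{ij}\text{ for all }i,j\},\qquad
\sigma=\min_{i,j}s_{ij},\qquad \kappa=\min\{ma_m,\,nb_n\}.
\]
Then
\begin{equation}\label{eq:main1}
\dim_P(\Sing(a,b)\cap\Kcal)\le\dim_P(\Kcal)-\frac{\sigma\kappa}{a_1+b_1},
\end{equation}
and for every $\omega>0$,
\begin{equation}\label{eq:main2}
\dim_P(\Sing(a,b,\omega)\cap\Kcal)\le\dim_P(\Kcal)-\frac{1}{a_1+b_1}
\left(\sigma\kappa+\frac{\sigma m\,a_mb_n\omega}{a_m+b_n+a_m\omega}\right).
\end{equation}
\end{thm}

\begin{rem}\label{rem:compare}
In \cite{AG}, each $\Kcal_{ij}$ is self-similar with a single contraction ratio and the open set condition. The bounds there have $\min_{0<l<d}\eta_lw_l$ in place of $\sigma\kappa$ and $\eta_1$ in place of $\sigma m$, for some constants $\eta_l>0$ depending only on $\Kcal$. Here $w_l$ is the sum of the $l$ smallest $a_i$ if $l\le m$, and the sum of the $d-l$ smallest $b_j$ if $l\ge m$. Theorem~\ref{thm:main} is that statement with
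\begin{equation}\label{eq:eta}
\eta_l=\frac{\sigma m}{l}\quad(l\le m),\qquad\qquad \eta_l=\frac{\sigma n}{d-l}\quad(l\ge m).
\end{equation}
Indeed, $\eta_lw_l\ge\sigma ma_m$ for $l\le m$, with equality at $l=1$, and $\eta_lw_l\ge\sigma nb_n$ for $l\ge m$, with equality at $l=d-1$. Explicit constants are given in \cite{AG} in three cases: $\Kcal=\mathrm{M}_{m\times n}([0,1])$, $n=1$, and $m=1$. In each case they are exactly \eqref{eq:eta}.
\end{rem}

As in \cite{AG}, we pass through Dani's correspondence \cite{Dani}. Let $\X$ be the space of unimodular lattices in $\R^d$, let $\lambda_1(x)$ be the least Euclidean length of a non-zero vector of $x\in\X$, and put
\[
g_t=\diag(e^{a_1t},\dots,e^{a_mt},e^{-b_1t},\dots,e^{-b_nt}),\qquad
u(\theta)=\begin{pmatrix}I_m&\theta\\0&I_n\end{pmatrix}.
\]
For $x\in\X$ and $0<p\le1$, let $\Divergent(x,p)$ be the set of $\theta$ with
\[
\liminf_{T\to\infty}\frac1T\operatorname{Leb}\{t\in[0,T]:\lambda_1(g_tu(\theta)x)\le\e\}\ge p\qquad\text{for every }\e>0 .
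\]
For $\gamma>0$, let $\Fast(x,\gamma)$ be the set of $\theta$ with $\limsup_{t\to\infty}t^{-1}\log\lambda_1(g_tu(\theta)x)\le-\gamma$. We deduce Theorem~\ref{thm:main} from the next result. By Remark~\ref{rem:compare}, it contains \cite[Theorem~1.6]{AG}, where our $g_t$ is written $g_{e^t}$.

\begin{thm}\label{thm:dyn}
Let $\Kcal$, $\sigma$ and $\kappa$ be as in Theorem~\ref{thm:main}. For all $x\in\X$, $0<p\le1$ and $\gamma>0$,
\begin{align*}
\dim_P(\Divergent(x,p)\cap\Kcal)&\le\dim_P(\Kcal)-\frac{p\,\sigma\kappa}{a_1+b_1},\\
\dim_P(\Fast(x,\gamma)\cap\Kcal)&\le\dim_P(\Kcal)-\frac{\sigma(\kappa+m\gamma)}{a_1+b_1}.
\end{align*}
\end{thm}

Table~\ref{tab} compares the two proofs.

\begin{table}[H]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|>{\raggedright\arraybackslash}m{2.6cm}|>{\raggedright\arraybackslash}m{6.4cm}|>{\raggedright\arraybackslash}m{4.2cm}|}
\hline
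\textbf{Step}&\textbf{In \cite{AG}}&\textbf{Here}\\ \hline
Expansion in exterior powers&
An induction giving some positive exponent, and three more arguments for the explicit cases, one of which uses the $\mathrm{SO}(d)$ integral of \cite{KKLM}&
One lemma for all cases (Lemma~\ref{lem:columns})\\ \hline
Height function&
A system of inequalities with error terms, solved for strictly concave exponents, followed by a perturbation of the exponents&
One maximum, with the final concave profile (Lemma~\ref{lem:isolation})\\ \hline
Iteration&
Cylinders and rescaled measures, a decomposition into excursions, and a sum over all excursion patterns&
One exponential moment (Proposition~\ref{prop:moment})\\ \hline
Sets $\Kcal_{ij}$&Self-similar, with equal ratios&Ahlfors regular\\ \hline
Constants&Explicit in three cases&Always explicit\\ \hline
\end{tabular}
\medskip
\caption{Comparison with the proof of Aggarwal and Ghosh.}\label{tab}
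\end{table}

\begin{rem}
The outline (expansion, height function, covering) is that of \cite{KKLM}, also followed in \cite{Khalil,AG}. Most of the saving comes from two observations.

The first is that the linear map $(I_m\ \theta)\colon\R^d\to\R^m$ is a composition of $n$ projections, one for each column of $\theta$. Under a product measure they are independent, so their moment bounds multiply with no loss in the exponent. Only one column has to be studied, and for it we use the coordinate computation made for $n=1$ in \cite[\S4.2]{AG}.

The second is that the time spent in the cusp can be measured by a sum of truncated heights, which varies by a bounded amount over nearby orbits. Its exponential moment can then be estimated by Fubini's theorem, with no coding of the fractal or of the excursions. Passing from a drift inequality to such a moment is standard for Markov chains (cf.\ \cite{DV}), and averaging over nearby orbits is familiar for Lebesgue measure (cf.\ \cite{KKLM,GS}).

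The form of our height function is not new. The weights $l(d-l)$ come from \cite{EMM}, and the use of a maximum with an isolated maximiser comes from Benoist and Quint \cite{BQ}; see also B\'enard and de Saxc\'e \cite{BS} for a logarithmic version. We prove everything we need about it. The only results quoted without proof are textbook facts.
\end{rem}

\section{Notation}

Fix $0<\alpha<\sigma$; it will tend to $\sigma$ at the very end. The constants in $\ll$, $\asymp$ and $O(\cdot)$ may depend on $a$, $b$, $\alpha$ and the measure $\mu$ below, and on nothing else unless indicated. For a matrix $\theta$ we write $|\theta|=\max_{i,j}|\theta_{ij}|$, and balls in $\Mat$ are closed balls for this norm.

\subsection{Packing Dimension}\label{sec:packing}
We use the following facts from \cite[Chapter~3]{Falconer}. Packing dimension is countably stable, and for bounded sets it lies between the Hausdorff and upper box dimensions. In particular, suppose that $\delta_k\to0$ is a geometric sequence and that $F$ is covered by $M_k$ balls of radius $\delta_k$ for all large $k$. Then
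\[
\dim_P(F)\le\limsup_{k\to\infty}\frac{\log M_k}{-\log\delta_k}.
\]
We set $\dim_P(\emptyset)=-\infty$, so a negative upper bound says that a set is empty.

\subsection{Homogeneous Spaces}
Let $D_t$ act on $\Mat$ by $(D_t\theta)_{ij}=e^{(a_i+b_j)t}\theta_{ij}$. Orbits in $\X$ are compared through the identity
\begin{equation}\label{eq:conj}
g_tu(\theta')=u\bigl(D_t(\theta'-\theta)\bigr)\,g_tu(\theta).
\end{equation}
For $t\ge0$ we define the box $B_t(\theta)=\{\theta':|D_t(\theta'-\theta)|\le1\}$. It contains the ball of radius $e^{-(a_1+b_1)t}$ about $\theta$.

\subsection{Regular Measures}
A self-similar set of positive dimension with the open set condition is Ahlfors regular; see \cite{Hutchinson} or \cite[Theorem~4.14]{Mattila}. Let $\mu_{ij}$ be a measure on $\Kcal_{ij}$ as in the definition of regularity, and put $\mu=\bigotimes_{i,j}\mu_{ij}$ and $s=\sum_{i,j}s_{ij}$. A ball of radius $\delta\le1$ centred in $\Kcal$ has measure $\asymp\delta^s$. Hence $\dim_P(\Kcal)=s$, and likewise $\dim_H(\Kcal_{ij})=s_{ij}$, by \cite[Theorem~5.7]{Mattila}.

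For $\theta\in\Kcal$ and $t\ge0$, let $\mu_{\theta,t}$ be the normalised restriction of $\mu$ to $B_t(\theta)$. Call a random matrix $\xi$ \emph{admissible} if its entries are independent, lie in $[-1,1]$, and satisfy
\[
\PP(\xi_{ij}\in I)\le A|I|^\sigma\qquad\text{for every interval }I.
\]
Here $A\ge1$ is a constant depending only on $\mu$, fixed so that the next lemma holds.

\begin{lem}\label{lem:boxes}
Let $t\ge0$.
\begin{enumerate}
\item If $\theta\in\Kcal$ and $\theta'$ has law $\mu_{\theta,t}$, then $D_t(\theta'-\theta)$ is admissible.
\item For every Borel function $F\ge0$, we have $\int F\,d\mu\ll\int\bigl(\int F\,d\mu_{\theta,t}\bigr)\,d\mu(\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The entries are independent because $\mu_{\theta,t}$ is a product measure. Put $\delta_{ij}=e^{-(a_i+b_j)t}$. By regularity, the $(i,j)$ entry falls in an interval $I$ with $|I|\le1$ with probability $\ll(\delta_{ij}|I|)^{s_{ij}}/\delta_{ij}^{s_{ij}}\le|I|^\sigma$. The case $|I|>1$ is trivial.

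(2) The relation $\theta'\in B_t(\theta)$ is symmetric, so Fubini's theorem gives
\[
\int\!\!\int_{B_t(\theta)}F(\theta')\,d\mu(\theta')\,d\mu(\theta)=\int F(\theta')\,\mu(B_t(\theta'))\,d\mu(\theta').
\]
Now use that every box $B_t$ centred in $\Kcal$ has measure $\asymp\prod_{i,j}\delta_{ij}^{s_{ij}}$.
\end{proof}

\subsection{Representation Theory}
Let $\bfe_1,\dots,\bfe_d$ be the standard basis of $\R^d$, and identify $\R^k$ with the span of its first $k$ vectors. We give $\bigwedge^l\R^d$ the Euclidean norm for which the monomials $\bfe_J$, $\#J=l$, are orthonormal, and write $v_J$ for the coordinates of $v$. A linear map and its exterior powers are denoted by the same letter. The Hodge star is the isometry $*\colon\bigwedge^l\R^d\to\bigwedge^{d-l}\R^d$ defined by $v\wedge w=\langle *v,w\rangle\,\bfe_1\wedge\dots\wedge\bfe_d$. For $g\in\SL_d(\R)$ we have $gv\wedge w=v\wedge g^{-1}w$, and therefore
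\begin{equation}\label{eq:star}
\|gv\|=\|(g^{-1})^{\mathsf T}(*v)\|.
\end{equation}

\subsection{Lattice Covolumes}
The covolume of a discrete subgroup $L\subset\R^d$ with basis $v_1,\dots,v_l$ is $\|L\|=\|v_1\wedge\dots\wedge v_l\|$, and $\|\{0\}\|=1$. A subgroup of $y\in\X$ is \emph{primitive} if it is the intersection of $y$ with a linear subspace. Since $\bigwedge^ly$ is discrete, $y$ has a subgroup of least covolume in each rank, and any such subgroup is primitive. Primitive subgroups $L,L'$ of $y$ satisfy the classical inequality (see \cite[Lemma~5.6]{EMM})
\begin{equation}\label{eq:submod}
\|L\cap L'\|\,\|L+L'\|\le\|L\|\,\|L'\|.
\end{equation}
To see this, extend a basis of $L\cap L'$ to bases of $L$ and of $L'$. Together these form a basis of $L+L'$. Project the two sets of added vectors onto $(L\cap L')^\perp$, and let $v$ and $v'$ be their wedge products. After division by $\|L\cap L'\|^2$, the claim is the Hadamard--Fischer inequality $\|v\wedge v'\|\le\|v\|\|v'\|$.

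\section{The Critical Exponent}\label{sec:exponent}

For $0\le l\le d$, put
\[
\rho_l=\min\Bigl\{\frac lm,\ \frac{d-l}{n}\Bigr\}.
\]
Thus $\rho_l=l/m$ for $l\le m$ and $\rho_l=(d-l)/n$ for $l\ge m$. This sequence is concave, and $\rho_0=\rho_d=0$.

\begin{prop}\label{prop:expansion}
Let $\xi$ be an admissible $m\times n$ matrix. For $0<l<d$, $t\ge0$ and non-zero $v\in\bigwedge^l\R^d$,
\[
\E\,\|g_tu(\xi)v\|^{-\alpha/\rho_l}\ll e^{-\alpha\kappa t}\,\|v\|^{-\alpha/\rho_l}.
\]
\end{prop}

This rests on a moment bound for the $m\times d$ matrix $(I_m\ \xi)$, the top block of $u(\xi)$.

\begin{lem}\label{lem:columns}
Let $\xi$ be an admissible $m\times n$ matrix, let $1\le l\le m$, and let $0<\beta<\sigma(m-l+1)$. For non-zero $v\in\bigwedge^l\R^d$,
\[
\E\,\|(I_m\ \xi)v\|^{-\beta}\ll_\beta\|v\|^{-\beta}.
\]
\end{lem}

\begin{proof}
Let $P_j\colon\R^{m+j}\to\R^{m+j-1}$ be the linear map which fixes $\R^{m+j-1}$ pointwise and sends $\bfe_{m+j}$ to the $j$-th column of $\xi$, a vector in $\R^m$. Then
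\[
(I_m\ \xi)=P_1P_2\cdots P_n,
\]
and the factors are independent. It is enough to show that
\begin{equation}\label{eq:onecolumn}
\E\,\|P_jv\|^{-\beta}\ll_\beta\|v\|^{-\beta}\qquad\text{for all non-zero }v\in\textstyle\bigwedge^l\R^{m+j}.
\end{equation}
Indeed, \eqref{eq:onecolumn} implies that $P_jv\neq0$ almost surely, and the lemma follows by integrating over $P_1,\dots,P_n$ in turn.

Let $z$ be the $j$-th column of $\xi$. Write $v=v'+\bfe_{m+j}\wedge v''$, where $v'$ and $v''$ do not involve $\bfe_{m+j}$, so that
\[
P_jv=v'+z\wedge v''.
\]
We may assume that $v''\ne0$. Let $v''_J$, with $\#J=l-1$, be a coordinate of $v''$ of largest modulus, and put $Y=|v''_J|/\|P_jv\|$. As $z$ is bounded, $\|v\|\ll\|P_jv\|+|v''_J|$. So $\|v\|/\|P_jv\|\ll1+Y$, and it remains to bound $\E\,Y^\beta$.

Choose $m-l+1$ indices $i\in\{1,\dots,m\}\setminus J$. For each of them,
\[
(P_jv)_{J\cup\{i\}}=\pm v''_J\,z_i+c_i,
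\]
where $c_i$ depends only on $v$ and on the entries of $z$ with index in $J$. Condition on these entries. The event $Y\ge1/\e$ confines each chosen $z_i$ to an interval of length $2\e$. By independence,
\[
\PP(Y\ge1/\e)\ll\e^{\sigma(m-l+1)}\qquad(\e>0).
\]
Since $\beta<\sigma(m-l+1)$, this gives $\E\,Y^\beta\ll_\beta1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Suppose that $l\le m$. Keeping only the coordinates that belong to $\bigwedge^l\R^m$, we get
\[
\|g_tu(\xi)v\|\ge e^{la_mt}\,\|(I_m\ \xi)v\|.
\]
We have $m/l\le m-l+1$, because $l(m-l+1)-m=(l-1)(m-l)\ge0$. So Lemma~\ref{lem:columns} applies with $\beta=\alpha m/l$. It gives the claim with the factor $e^{-\alpha ma_mt}\le e^{-\alpha\kappa t}$.

Suppose that $l>m$. After the two blocks of coordinates are exchanged, the inverse transpose of $g_tu(\xi)$ is a matrix of the same form, with $(n,m,b,a,-\xi^{\mathsf T})$ in place of $(m,n,a,b,\xi)$. The matrix $-\xi^{\mathsf T}$ is admissible, and $*v$ has degree $d-l<n$. By \eqref{eq:star}, the first case gives the claim with the factor $e^{-\alpha nb_nt}\le e^{-\alpha\kappa t}$.
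\end{proof}

\section{Height Functions}\label{sec:height}

Fix a time step $\tau\ge1$, on which implied constants will not depend. Let $\Omega=\{g_\tau u(\xi):|\xi|\le1\}$. By compactness, there is $R=R(\tau)>0$ such that
\begin{equation}\label{eq:R}
e^{-R}\|L\|<\|gL\|<e^{R}\|L\|
\end{equation}
for all $g\in\Omega$ and all discrete subgroups $L\subset\R^d$. For $L$ of rank $0<l<d$, and for $y\in\X$, define
\[
h(L)=\frac{-\log\|L\|-R\,l(d-l)}{\rho_l},\qquad H(y)=\max\Bigl\{0,\ \max_L h(L)\Bigr\},
\]
where the inner maximum is over the subgroups of $y$ of ranks $1,\dots,d-1$. Subgroups of rank one give
\begin{equation}\label{eq:proper}
H(y)\ge-m\log\lambda_1(y)-mR(d-1).
\end{equation}
The matrices $u(\pm\xi)$ have operator norm at most $1+d|\xi|$, so $u(\xi)$ changes each $\log\|L\|$ by $O(|\xi|)$. Hence, with a constant independent of $R$,
\begin{equation}\label{eq:lip}
|H(u(\xi)y)-H(y)|\ll|\xi|.
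\end{equation}

The next lemma says that only $d-1$ subgroups, chosen in advance, matter during one step.

\begin{lem}\label{lem:isolation}
Let $y\in\X$, and for $0<l<d$ let $L_l$ be a subgroup of $y$ of least covolume in rank $l$. For every $g\in\Omega$,
\[
H(gy)=\max\{0,h(gL_1),\dots,h(gL_{d-1})\}.
\]
\end{lem}

\begin{proof}
The left side is at least the right side, so we may assume that $H(gy)>0$. Then $H(gy)=h(gL)$ for a primitive subgroup $L\subset y$ of some rank $0<l<d$. We show that $L=L_l$.

Put $\psi(i)=\rho_iH(gy)+R\,i(d-i)$ for $0\le i\le d$. Every subgroup $L'\subset y$ satisfies
\[
\log\|gL'\|\ge-\psi(\rank L'),
\]
with equality for $L'=L$. In ranks $0$ and $d$ this holds because $gy$ is unimodular, and in the other ranks it follows from the definition of $H$.

If $L\ne L_l$, then $L\cap L_l$ and $L+L_l$ have ranks $l-k$ and $l+k$ for some $k\ge1$. By \eqref{eq:submod} and the concavity of $(\rho_i)$,
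\[
\log\|gL\|+\log\|gL_l\|\ge-\psi(l-k)-\psi(l+k)\ge-2\psi(l)+2Rk^2\ge2\log\|gL\|+2R.
\]
Thus $\|gL_l\|\ge e^{2R}\|gL\|$. But \eqref{eq:R} gives $\|gL_l\|<e^R\|L_l\|\le e^R\|L\|<e^{2R}\|gL\|$, a contradiction.
\end{proof}

\begin{prop}\label{prop:step}
Put $H^+=H+\min\{H,\kappa\tau\}$. For every $y\in\X$ and every admissible $\xi$,
\[
\E\,e^{\alpha H^+(g_\tau u(\xi)y)}\ll e^{\alpha H(y)}.
\]
\end{prop}

\begin{proof}
Let $g=g_\tau u(\xi)$. The function $H^+$ vanishes where $H$ does, and $H^+\le H+\kappa\tau$ everywhere. So Lemma~\ref{lem:isolation} gives
\[
e^{\alpha H^+(gy)}\le1+e^{\alpha\kappa\tau}\sum_{l=1}^{d-1}e^{\alpha h(gL_l)}
=1+e^{\alpha\kappa\tau}\sum_{l=1}^{d-1}e^{\alpha h(L_l)}\left(\frac{\|gL_l\|}{\|L_l\|}\right)^{-\alpha/\rho_l}.
\]
Take expectations and apply Proposition~\ref{prop:expansion}. The claim follows, since $h(L_l)\le H(y)$ and $0\le H(y)$.
\end{proof}

\section{The Exponential Moment}\label{sec:moment}

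Keep $\tau$ and $H$ as above, and fix $x\in\X$. For integers $k\ge0$, put
\[
x_k(\theta)=g_{k\tau}u(\theta)x,\qquad
S_k(\theta)=H(x_k(\theta))+\sum_{r=1}^k\min\{H(x_r(\theta)),\kappa\tau\}.
\]
The first term of $S_k$ measures how far out in the cusp the orbit is, and the sum measures how long it has spent there. Each $S_k$ is continuous, by \eqref{eq:conj} and \eqref{eq:lip}. The same two formulas show that for $\theta'\in B_{k\tau}(\theta)$,
\begin{equation}\label{eq:distortion}
\sum_{r=0}^k\bigl|H(x_r(\theta'))-H(x_r(\theta))\bigr|\ll\sum_{r=0}^ke^{-(a_m+b_n)(k-r)\tau}\ll1 .
\end{equation}

\begin{prop}\label{prop:moment}
There is a constant $C\ge1$, independent of $\tau$ and $x$, such that for all $k\ge0$,
\[
\int e^{\alpha S_{k+1}}\,d\mu\le C\int e^{\alpha S_k}\,d\mu .
\]
\end{prop}

\begin{proof}
Fix $\theta\in\Kcal$ and put $y=x_k(\theta)$. Let $\theta'$ have law $\mu_{\theta,k\tau}$. Then $\xi=D_{k\tau}(\theta'-\theta)$ is admissible by Lemma~\ref{lem:boxes}(1), and $x_{k+1}(\theta')=g_\tau u(\xi)y$ by \eqref{eq:conj}. Using \eqref{eq:distortion}, we get
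\begin{align*}
S_{k+1}(\theta')&=\sum_{r=1}^k\min\{H(x_r(\theta')),\kappa\tau\}+H^+(x_{k+1}(\theta'))\\
&=S_k(\theta)-H(y)+H^+(g_\tau u(\xi)y)+O(1).
\end{align*}
Proposition~\ref{prop:step} now gives $\int e^{\alpha S_{k+1}}\,d\mu_{\theta,k\tau}\ll e^{\alpha S_k(\theta)}$. Integrate over $\theta$ and apply Lemma~\ref{lem:boxes}(2).
\end{proof}

\begin{cor}\label{cor:dimension}
For every $c>0$,
\[
\dim_P\{\theta\in\Kcal:S_k(\theta)\ge ck\tau\text{ for all large }k\}\le s-\frac{\alpha c-\tau^{-1}\log C}{a_1+b_1}.
\]
\end{cor}

\begin{proof}
By countable stability, it suffices to treat $Z=\{\theta\in\Kcal:S_k(\theta)\ge ck\tau\text{ for all }k\ge N\}$ for a fixed $N$. Let $k\ge N$ and $\delta_k=e^{-(a_1+b_1)k\tau}$. Take a maximal family of disjoint balls of radius $\delta_k$ centred in $Z$, and let $M_k$ be their number. Each ball has measure $\gg\delta_k^s$. It also lies in the box $B_{k\tau}$ about its centre, so $S_k\ge ck\tau-O(1)$ on it by \eqref{eq:distortion}. Hence
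\[
M_k\,\delta_k^s\,e^{\alpha ck\tau}\ll\int e^{\alpha S_k}\,d\mu\le C^k\int e^{\alpha S_0}\,d\mu ,
\]
and the last integral is finite and independent of $k$. The $M_k$ concentric balls of radius $2\delta_k$ cover $Z$, so the bound follows from \S\ref{sec:packing}.
\end{proof}

\section{Final Proof}\label{sec:final}

We need only the easy direction of Dani's correspondence, in the form used in \cite[\S7]{AG}.

\begin{lem}\label{lem:dani}
For $\omega>0$, put $\gamma(\omega)=a_mb_n\omega/(a_m+b_n+a_m\omega)$. Then
\[
\Sing(a,b)\subset\Divergent(\Z^d,1),\qquad \Sing(a,b,\omega)\subset\Fast(\Z^d,\gamma(\omega)).
\]
\end{lem}

\begin{proof}
Let $0<\delta\le1$, and suppose that $(\bfp,\bfq)$ solves \eqref{eq:system} with $T=\delta^{1/b_n}e^t$ and $\e=\delta^{1/a_m+1/b_n}$. Then
\[
e^{a_it}|(\bfp+\theta\bfq)_i|\le\delta^{a_i/a_m}\le\delta,\qquad e^{-b_jt}|q_j|\le\delta^{b_j/b_n}\le\delta,
\]
so $\lambda_1(g_tu(\theta)\Z^d)\le\sqrt d\,\delta$. If $\theta\in\Sing(a,b)$, this applies to each fixed $\delta$ and all large $t$, which proves the first inclusion.

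For the second, let $0<\omega'<\omega$ and take $\delta=e^{-\gamma(\omega')t}$. Then
\[
T=\exp\Bigl(\frac{(a_m+b_n)\,t}{a_m+b_n+a_m\omega'}\Bigr)\qquad\text{and}\qquad\e=T^{-\omega'}.
\]
So $\theta\in\Sing(a,b,\omega)$ implies $\lambda_1(g_tu(\theta)\Z^d)\le\sqrt d\,e^{-\gamma(\omega')t}$ for all large $t$. Now let $\omega'\to\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
Let $\tau\ge1$. We have $\lambda_1(g_ty)\le e^t\lambda_1(y)$ for $t\ge0$. So by \eqref{eq:proper} there is $\e=\e(\tau)>0$ such that $\lambda_1(y)\le\e$ implies $H(g_ty)\ge\kappa\tau$ for all $0\le t\le\tau$. Therefore the $r$-th term of the sum in $S_k(\theta)$ equals $\kappa\tau$ whenever $\lambda_1(g_tu(\theta)x)\le\e$ for some $t\in[(r-1)\tau,r\tau]$. It follows that
\[
S_k(\theta)\ge H(x_k(\theta))+\kappa\operatorname{Leb}\{t\in[0,k\tau]:\lambda_1(g_tu(\theta)x)\le\e\}.
\]
Using $H\ge0$ in the first case below and \eqref{eq:proper} in the second, we obtain
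\[
\liminf_{k\to\infty}\frac{S_k(\theta)}{k\tau}\ge c_0,\qquad\text{where}\quad
c_0=\begin{cases}p\kappa&\text{for the set }\Divergent(x,p),\\ \kappa+m\gamma&\text{for the set }\Fast(x,\gamma).\end{cases}
\]
Apply Corollary~\ref{cor:dimension} and let $c$ increase to $c_0$. In either case, the intersection of the set with $\Kcal$ has packing dimension at most
\[
s-\frac{\alpha c_0-\tau^{-1}\log C}{a_1+b_1}.
\]
Neither the set nor $C$ depends on $\tau$. Let $\tau\to\infty$, and then let $\alpha\to\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dani}, the bounds \eqref{eq:main1} and \eqref{eq:main2} follow from Theorem~\ref{thm:dyn} with $x=\Z^d$, $p=1$ and $\gamma=\gamma(\omega)$.
\end{proof}

\begin{rem}
For self-similar sets with equal ratios, \cite[Remark~1.5]{AG} allows any constants $0<\eta_l\le\zeta_l(\mu)$ such that $1/\eta_l$, extended by zero at $l=0$ and $l=d$, is concave. To define the critical exponent $\zeta_l(\mu)$, let $\pi$ keep the coordinates $v_J$ with $\#(J\cap\{1,\dots,m\})=\min\{l,m\}$. Then $\zeta_l(\mu)$ is the supremum of those $\beta$ for which the integral of $\|\pi u(\theta)v\|^{-\beta}$ is bounded uniformly, over decomposable unit vectors $v$ and over the dilates of $\mu$ in which each entry is scaled by a factor between its contraction ratio and the inverse of that ratio.

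The proof above covers these constants too. Put $\rho_l=\sigma/\eta_l$ and $\kappa=\min_lw_l/\rho_l$. A box $B_t(\theta)$ meets boundedly many products of cylinder sets of comparable side lengths. So the law of the matrix in Lemma~\ref{lem:boxes}(1) is at most a constant times a sum of boundedly many bounded translates of such dilates. Since $g_t$ expands the image of $\pi$ by at least $e^{w_lt}$, Proposition~\ref{prop:expansion} holds for these matrices and for decomposable $v$, by the definition of $\zeta_l(\mu)$. Sections~\ref{sec:height}--\ref{sec:final} use only this and the concavity of $(\rho_l)$, once the factor $m$ in \eqref{eq:proper} and in $c_0$ is read as $1/\rho_1$.
\end{rem}

\end{document}
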